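# Small ε-nets from first hits: a short proof of the Kupavskii–Zhivotovskiy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupavskii and Zhivotovskiy bounded the size of ε-nets in terms of the VC-dimension, Alexander's capacity and the doubling constant. We give a short, self-contained proof of their theorem. We draw random points and keep a point if it is the first to land in some set of a suitable family. One symmetry inequality, combined with Sauer's lemma, bounds the number of points kept. The proof uses no ε-net theorem, no concentration inequality and no repair step.

## 1. The theorem and its background

Let $X$ be a finite set with a probability measure $P$. Let $\mathcal R\subseteq 2^X$ be a nonempty family of *ranges* of VC-dimension at most $d$, where $d\ge1$ is an integer. Fix $0<\varepsilon\le1$. A *transversal* of a family is a subset of the support of $P$ that meets every member. An *ε-net* is a transversal of $\{R\in\mathcal R:P(R)\ge\varepsilon\}$. Logarithms are to base 2 unless indicated.

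Write $\mathcal R_{\le\gamma}=\{R\in\mathcal R:P(R)\le\gamma\}$. *Alexander's capacity* is the nonincreasing function
$$
\tau(\eta)=\max\Big\{1,\ \sup_{\gamma\ge\eta}\frac{P(\bigcup\mathcal R_{\le\gamma})}{\gamma}\Big\}.
$$
A family is *$\gamma$-separated* if $P(R\triangle R')\ge\gamma$ for any two distinct members. The *doubling constant* is the largest size of a $\gamma$-separated subfamily of $\mathcal R_{\le2\gamma}$, over all $\gamma\ge\varepsilon$. Let $D$ be any upper bound on it, and put
$$
\varepsilon_i=2^i\varepsilon,\qquad \tau_i=\tau(\varepsilon_i),\qquad z=1+\lceil\log(1/\varepsilon)\rceil .
$$

**Theorem 1** (Kupavskii and Zhivotovskiy [7, Theorem 4]). *The following hold with absolute implied constants.*

*(i) If $D\ge2\tau_1$, there is an ε-net of size*
$$O\Big(\sum_{i=1}^z\tau_i\Big(d+\log\frac D{\tau_i}\Big)\Big).$$

*(ii) If $D\le 1/(2\varepsilon)$, there is an ε-net of size $O\big(dD\log\frac1{\varepsilon D}\big)$.*

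*(iii) Let $n,d$ be positive integers, $\varepsilon>d/n$ and $2\le D\le1/(2\varepsilon)$. There is a range space on $n$ points with the uniform measure, VC-dimension at most $d$ and doubling constant at most $D$, in which every ε-net has size $\Omega\big(dD\log\frac1{\varepsilon D}\big)$.*

The condition $D\ge2$ in (iii) is left implicit in [7], whose construction has $D\ge3$. We show in Section 5 that it is necessary.

### Previous proofs

The classical ε-net theorem [5, 6, 13] says that $O\big(\varepsilon^{-1}(d\log\frac2\varepsilon+\log\frac1\delta)\big)$ random points form an ε-net with probability at least $1-\delta$. Varadarajan [14] and Chan, Grant, Könemann and Sharpe [2] obtained smaller nets for families of low shallow-cell complexity. Mustafa, Dutta and Ghosh [9] simplified the proof by combining packings with a sample-and-repair argument in the style of Chazelle and Friedman [3].

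The proof of Theorem 1 in [7], the only one I know of, refines [9]. It groups the ranges by dyadic measure and chooses a maximal separated family of *centres* in each group. It then takes five steps:

1. Draw a sample of a tuned size from a conditional measure.
2. Use Chernoff's bound to show that a given centre probably receives enough points.
3. Apply the high-confidence ε-net theorem inside that centre, under a second conditional measure.
4. Bound the number of centres where this fails, using Markov's inequality.
5. Repair each failed centre by another application of the ε-net theorem.

Part (ii) combines a corollary of (i) with a separate construction. Later, Mustafa [8] and Aarts and Shmoys [1] gave simpler algorithms for the shallow-cell bound. These still sample and then repair, and their analyses use the ε-net theorem and two levels of packings.

### What is new

We retain the dyadic groups and the intersections with centres from [7, 9], since this is how $\tau_i$ and $D$ enter. All five steps above, including the ε-net theorem on which they rest, are replaced by a direct count of first hits (Lemma 2). One construction gives both (i) and (ii), and it has no sample size to tune.

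The first-hit rule itself is the range-space form of the algorithm of Cohn, Atlas and Ladner [4]. It appears in [7], but there it gives only the weaker bound
$$O\Big(\tau(\varepsilon)\Big(d\log\tau(\varepsilon)+\log\log\frac1\varepsilon\Big)\log\frac1\varepsilon\Big).$$
Our analysis descends from double sampling [5, 6, 13]. The difference is that we ask for *all* the extra points to land in the witnessing set, so no tail estimate is needed.

The only outside fact we use is the following. We include its standard proof, in Pajor's form [10].

**Sauer's lemma** [11, 12, 13]. *A family of VC-dimension at most $d$ on $s$ points has at most $\sum_{j\le d}\binom sj$ members.*

*Proof.* It suffices to show, by induction, that a family shatters at least as many sets as it has members. A single set shatters $\emptyset$. Split a larger family into two nonempty parts according to membership of some point $x$. No set shattered by either part contains $x$. If both parts shatter $Y$, the whole family shatters both $Y$ and $Y\cup\{x\}$. So the counts for the two parts add. ∎

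## 2. The first-hit inequality

Let $\mathcal A\subseteq2^X$ be a family of sets of measure at least $\alpha>0$. Draw $x_1,x_2,\dots$ independently from $P$.

> **Keep $x_t$ if some $A\in\mathcal A$ contains $x_t$ but none of $x_1,\dots,x_{t-1}$.**

Let $p_t$ be the probability that $x_t$ is kept. Almost surely every $A$ has a first point, so the kept points form a transversal. Hence $\mathcal A$ has a transversal of size at most $\sum_t p_t$.

A *pattern* on $[n]=\{1,\dots,n\}$ is a set of the form $\{s\in[n]:x_s\in A\}$ with $A\in\mathcal A$. Let $T_k(n)$ be the expected number of distinct $k$-element patterns on $[n]$.

**Lemma 2.** *For integers $t,k\ge1$ and $n=t+k-1$,*
$$
p_t\ \le\ \frac{T_k(n)}{\alpha^{k-1}\binom nk}\ \le\ \alpha\Big(\frac{k}{\alpha n}\Big)^kT_k(n).
$$

*Proof.* Given $x_1,\dots,x_t$ with $x_t$ kept, fix a set $A$ that witnesses this. With probability at least $\alpha^{k-1}$, the next $k-1$ points all lie in $A$, and then $\{t,\dots,n\}$ is a pattern. So this $k$-set is a pattern with probability at least $p_t\alpha^{k-1}$. By symmetry the same holds for every $k$-subset of $[n]$, whence $T_k(n)\ge\binom nk p_t\alpha^{k-1}$. Finally, $\binom nk\ge(n/k)^k$. ∎

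## 3. One scale

For $1\le i\le z$, put
$$
\mathcal R_i=\{R\in\mathcal R:\varepsilon_{i-1}\le P(R)<\varepsilon_i\},\qquad u_i=\min\{\tau_i,\ D,\ 1/\varepsilon_i\}.
$$

**Lemma 3.** *For every integer $h\ge d+1$, the family $\mathcal R_i$ has a transversal of size at most $351\,h\,(u_i+2^{-h}D)$.*

*Proof.* Write $q=\varepsilon_i$. We may assume that $\mathcal R_i$ is nonempty, so $q\le2$. Let $\mathcal Q$ be a maximal $(q/2)$-separated subfamily of $\mathcal R_i$. Then $|\mathcal Q|\le D$. By maximality, each $R\in\mathcal R_i$ has some $Q\in\mathcal Q$ with $P(R\triangle Q)<q/2$, and so
$$2P(R\cap Q)=P(R)+P(Q)-P(R\triangle Q)>q/2 .$$
It therefore suffices to apply the first-hit rule, with $\alpha=q/4$, to
$$
\mathcal A=\{R\cap Q:\ R\in\mathcal R_i,\ Q\in\mathcal Q,\ P(R\cap Q)\ge q/4\}.
$$
Put $m=\lceil350h/q\rceil$.

*Early points ($t\le m$).* A kept point lies in $\bigcup\mathcal Q$, so
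$$p_t\le\min\{q\tau_i,\ qD,\ 1\}=qu_i .$$

*Late points ($t>m$).* Take $k=2h$ and $n=t+k-1$. For $Q\in\mathcal Q$, let $J=\{s\in[n]:x_s\in Q\}$. The patterns of the sets $R\cap Q$ are subsets of $J$. They have VC-dimension at most $d$, because a shattered set of indices labels distinct points shattered by $\mathcal R$. Also
$$\mathbb E\binom{|J|}j=\binom njP(Q)^j\le\frac{(qn)^j}{j!}.$$
Apply Sauer's lemma and sum over $Q$. Since $qn\ge h\ge d$,
$$
T_k(n)\le D\sum_{j\le d}\frac{(qn)^j}{j!}
\le D\Big(\frac{qn}h\Big)^h\sum_{j\le d}\frac{h^j}{j!}
\le D\Big(\frac{eqn}h\Big)^h .
$$
Lemma 2, together with $64e<175$, $n\ge t$ and $h\ge2$, now gives
$$
p_t\le q\Big(\frac{8h}{qn}\Big)^{2h}D\Big(\frac{eqn}h\Big)^h
=qD\Big(\frac{64eh}{qn}\Big)^h
\le qD\Big(\frac m{2t}\Big)^h
\le q\,2^{-h}D\,\frac{m^2}{t^2}.
$$

Since $\sum_{t>m}t^{-2}\le1/m$, the two estimates give $\sum_tp_t\le mq\,(u_i+2^{-h}D)$. Finally, $mq\le350h+2\le351h$. ∎

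## 4. The upper bounds

Since $\varepsilon_z>1$, a union of transversals of $\mathcal R_1,\dots,\mathcal R_z$ is an ε-net. It remains to choose $h$ in Lemma 3.

**Proof of (i).** We have $D\ge2\tau_1\ge2\tau_i$. Take $h=d+\lceil\log(D/\tau_i)\rceil$. Then $u_i+2^{-h}D\le2\tau_i$, so scale $i$ costs at most $702\,h\tau_i$ points. Sum over $i$. ∎

**Proof of (ii).** Let $L=\log\frac1{\varepsilon D}\ge1$. At most $L$ scales have $\varepsilon_i\le1/D$. With $h=d+1$, each of them costs $O(dD)$ points. The $j$-th remaining scale, $j\ge1$, has $u_i\le1/\varepsilon_i<2^{1-j}D$. With $h=d+j$, it costs $O\big((d+j)2^{-j}D\big)$ points, and these costs sum to $O(dD)$. The total is $O(dDL)$. ∎

**Remark.** Taking $h=d+1+\lceil\log(D/u_i)\rceil$ gives a single bound that needs neither the hypothesis of (i) nor that of (ii):
$$O\Big(\sum_{i=1}^z u_i\Big(d+\log\frac D{u_i}\Big)\Big).$$

## 5. The lower bound

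We use the block construction of [7], with parameters chosen so that no divisibility assumptions are needed.

**Proof of (iii).** Put
$$
s=\lceil\varepsilon n\rceil,\qquad r=\lfloor d/2\rfloor,\qquad \ell=\lfloor D\rfloor-1,\qquad
M=\Big\lfloor\log_5\Big(1+\frac2{\varepsilon D}\Big)\Big\rfloor\ge1 .
$$
For each level $j=0,\dots,M-1$, take $\ell$ blocks of $5^js+r$ points, with all blocks disjoint. Since $r+1\le d<\varepsilon n$, we have $s+r<2\varepsilon n$. So the blocks use at most $2\varepsilon nD(5^M-1)/4\le n$ points, and they fit in an $n$-point set. The ranges are all $5^js$-element subsets of each level-$j$ block. Every range has measure at least $\varepsilon$.

*VC-dimension.* A nonempty shattered set $Y$ lies in a range, and hence in one block. A range meeting $Y$ in exactly one point belongs to that block and omits at least $|Y|-1$ of its points. So $|Y|\le r+1\le d$.

*Doubling constant.* Let $\gamma\ge\varepsilon$. Consider a nonempty $\gamma$-separated subfamily of $\mathcal R_{\le2\gamma}$, and let $j$ be its highest level. Two ranges in one block are at distance at most $2r/n<\gamma$, so the subfamily has at most $\ell$ members of level $j$. Ranges of lower levels have measure at most $2\gamma/5$, so it contains at most one of them. Its size is therefore at most $\ell+1\le D$.

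*Size of a net.* An ε-net must contain at least $r+1$ points of every block. Its size is at least
$$
(r+1)\,\ell M\ \ge\ \frac d2\cdot\frac D3\cdot\frac12\log_5\frac1{\varepsilon D}.\qquad ∎
$$

**Why $D\ge2$ is necessary.** Suppose $D<2$, and let $Q$ be a range of largest measure $\mu$. If $\mu<2\varepsilon$, only $\mathcal R_1$ can be nonempty. Otherwise, taking $\gamma=\mu/2$ shows that every range is at distance less than $\mu/2$ from $Q$, and so has measure in $(\mu/2,\mu]$. In both cases at most two scales are nonempty. Lemma 3 then gives an ε-net of size $O(d)$, however small $\varepsilon$ is.

## 6. A by-product: geometric nets without packings

The proof of Theorem 1 is now complete. In [7] and [9], passing to geometric range spaces also requires a shallow version of Haussler's packing lemma. Lemma 2 gives the usual shallow-cell bound of [2, 14] directly, with neither packings nor scales.

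**Proposition 4.** *Let $c\ge1$, and let $\psi:[1,\infty)\to[2,\infty)$ satisfy $\psi(\lambda x)\le\lambda^c\psi(x)$ for all $\lambda,x\ge1$. Suppose that, for all $n,k\ge1$, every set $Y$ of at most $n$ points has at most $n\psi(n)k^c$ distinct traces $R\cap Y$ of size at most $k$. Then the first-hit rule, applied to the ranges of measure at least $\varepsilon$, gives an ε-net of expected size $O_c\big(\varepsilon^{-1}\log\psi(1/\varepsilon)\big)$.*

*Proof.* Put $K=\psi(1/\varepsilon)$ and $b=c+1$. Distinct $k$-element patterns come from distinct traces of size at most $k$. Hence $T_k(n)\le\varepsilon^{-1}K(\varepsilon nk)^b$ for $n\ge1/\varepsilon$.

Choose an integer $k=O_c(\log K)$ with $k\ge b+2$ and $2^{k-b}\ge Kk^{2b}$, and let $m=\lceil2k/\varepsilon\rceil$. For $t>m$ and $n=t+k-1$, Lemma 2 with $\alpha=\varepsilon$ gives
$$
p_t\le Kk^{2b}\Big(\frac k{\varepsilon n}\Big)^{k-b}\le Kk^{2b}\Big(\frac m{2t}\Big)^{k-b}\le\frac{m^2}{t^2}.
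$$
Using $p_t\le1$ for $t\le m$, we get $\sum_tp_t\le2m$. ∎
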